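\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ln}[1]{\lVert #1\rVert_{L^2}}
\newcommand{\Sn}[1]{\lVert #1\rVert_{\Sigma_V}}
\newcommand{\Jbr}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Hartree equation with a growing interaction]
{An elementary proof of well-posedness for the Hartree equation
with a growing interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masaki proved that the Hartree equation with interaction $|x|^\gamma$,
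$1<\gamma\leqslant2$, is globally well-posed in its energy space.
For $\gamma<2$ his uniqueness statement assumes conservation of momentum.
We give a short proof which also removes this assumption.
After a change of phase, the triangle inequality for $|x|^{\gamma/2}$
yields an $L^2$ estimate for the difference of two solutions.
Neither Strichartz estimates nor information on the center of mass is needed.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{eq:nH}\tag{nH}
 i\partial_tu+\frac12\Delta u=-\lambda(|x|^\gamma*|u|^2)u,\qquad u(0)=u_0,
\end{equation}
where $(t,x)\in\R\times\R^d$, $\lambda\in\R$, and $1\leqslant\gamma\leqslant2$.
For $d=\gamma=1$ this is the Schr\"odinger--Poisson system.
The potential $|x|^\gamma*|u|^2$ is unbounded, so the usual iteration around
the free equation does not apply.

The Schr\"odinger--Poisson system in dimensions one and two was solved in the
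energy class in \cite{MaEnergy}, by using conservation of mass to move the
leading part of the potential into the linear operator.
Masaki \cite{Ma} then treated $1<\gamma\leqslant2$, where a second unbounded term
appears. He cancels this term by passing to the center-of-mass frame.
For $\gamma<2$ the resulting equation is solved with the propagator of a
Schr\"odinger operator with a growing potential, its Strichartz and commutator
estimates, and second order estimates of the kernel. A further local theory, at higher
regularity, shows that the center of mass stays at rest, so that the original
equation is recovered. We shall see that the second unbounded term does not have to be
cancelled, and that these steps can then be dropped.

We write $\Jbr{x}=(1+|x|^2)^{1/2}$, $(f,g)=\int f\overline g\,dx$, and
\[
 \Sigma^{1,\gamma/2}=\{f\in H^1(\R^d)\mid \Jbr{x}^{\gamma/2}f\in L^2(\R^d)\}.
\]
With the current $J[f]=\Im(\overline f\nabla f)$, the \emph{mass}, the
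\emph{momentum}, and the \emph{energy} are $M[f]=\Ln{f}^2$, $P[f]=\int J[f]\,dx$, and
\begin{equation}\label{def:E}
 E[f]=\frac12\Ln{\nabla f}^2-\frac\lambda2\iint|x-y|^\gamma|f(x)|^2|f(y)|^2\,dxdy.
\end{equation}
Throughout, $I$ is a compact interval containing $0$. A \emph{weak solution} on $I$
is a function $u\in L^\infty(I;\Sigma^{1,\gamma/2})$ which satisfies the equation
in the sense of distributions. Its time derivative lies in
$L^\infty(I;(\Sigma^{1,\gamma/2})')$, so the initial condition is meaningful.

\subsection{Main result 1 -- well-posedness}

\begin{theorem}\label{thm:main1}
Let $d\geqslant1$, $\gamma\in[1,2]$, and $\lambda\in\R$.
\begin{enumerate}
\item For each $u_0\in\Sigma^{1,\gamma/2}$, \eqref{eq:nH} has a solution
$u\in C(\R;\Sigma^{1,\gamma/2})\cap C^1(\R;(\Sigma^{1,\gamma/2})')$.
It conserves $M$, $P$, and $E$.
\item Every weak solution on $I$ with data $u_0$ coincides with $u$.
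\item The map $u_0\mapsto u$ is continuous from $\Sigma^{1,\gamma/2}$ to
$C(I;\Sigma^{1,\gamma/2})$ for every $I$.
\item If $\gamma<2$, there is a constant $C$, depending on $u_0$, such that
\begin{align*}
 &\Ln{\nabla u(t)}+\Ln{\Jbr{x}^{\gamma/2}u(t)}\leqslant C\Jbr{t}^{\frac\gamma{2-\gamma}}
 &&\text{if }\lambda>0,\\
 &\Ln{\nabla u(t)}\leqslant C,\qquad
 \Ln{\Jbr{x}^{\gamma/2}u(t)}\leqslant C\Jbr{t}^{\frac\gamma2}
 &&\text{if }\lambda\leqslant0.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The theorem contains \cite[Theorem 1.1]{Ma} and the bounds stated after it.
There, uniqueness is obtained among continuous solutions with constant momentum.
Here it is unconditional.
\item In \cite{Ma} the coefficient in \eqref{def:E} is printed as $\lambda/4$.
The conserved quantity is the one with $\lambda/2$; see Remark \ref{rmk:energy}.
\item The extensions in \cite{Ma} to kernels with a singular part, to $\gamma<1$,
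and to $\log|x|$ are not considered here.
\end{enumerate}
\end{remark}

\subsection{Main result 2 -- the case $\gamma=2$}

Unconditional uniqueness reduces the explicit formula of \cite[Theorem 1.4]{Ma} to
a verification. Let $0\neq u_0\in\Sigma^{1,1}$ and $\lambda\neq0$. Put
\[
 M=M[u_0],\qquad {\bf a}=\frac{P[u_0]}M,\qquad
 {\bf b}=\frac1M\int x|u_0|^2dx,\qquad \omega=2\lambda M,
\]
\[
 \alpha_0=\Ln{xu_0}^2-M|{\bf b}|^2,\quad
 \alpha_1=\int x\cdot J[u_0]\,dx-M{\bf a}\cdot{\bf b},\quad
 \alpha_2=\Ln{\nabla u_0}^2-M|{\bf a}|^2.
\]
Let $c(t)=\cosh(\sqrt\omega t)$ and $s(t)=\sinh(\sqrt\omega t)/\sqrt\omega$, which
are real for either sign of $\omega$. Finally, let
$\mathcal U_\omega(t)=e^{it(\Delta+\omega|x|^2)/2}$,
$\tau_{\bf b}f=f(\cdot-{\bf b})$, and $\pi_{\bf a}f=e^{i{\bf a}\cdot x}f$.

\begin{theorem}\label{thm:main2}
If $\gamma=2$, the solution of \eqref{eq:nH} is
\[
 u(t)=e^{i|{\bf a}|^2t/2+i\psi(t)}\,\tau_{{\bf a}t+{\bf b}}\pi_{\bf a}\,
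 \mathcal U_\omega(t)\,\pi_{-\bf a}\tau_{-\bf b}u_0,
\]
where
$\psi=\lambda\bigl(\frac{\alpha_0}2(cs+t)+\alpha_1s^2+\frac{\alpha_2}{2\omega}(cs-t)\bigr)$.
\end{theorem}

For $\lambda=\pm1/2$, the phase $\psi$ is the function $\psi_\pm$ of \cite{Ma}.

\subsection{Transformation of \eqref{eq:nH}}

Since $\gamma\leqslant2$, the function $|x-y|^{\gamma/2}$ is a distance. It therefore lies between
$\bigl||x|^{\gamma/2}-|y|^{\gamma/2}\bigr|$ and $|x|^{\gamma/2}+|y|^{\gamma/2}$.
Squaring gives
\begin{equation}\label{eq:key0}
 \bigl||x-y|^\gamma-|x|^\gamma-|y|^\gamma\bigr|\leqslant2|x|^{\gamma/2}|y|^{\gamma/2}.
\end{equation}
This splits the potential into three parts. The part $M[u]|x|^\gamma$ is the same
for two solutions with the same data. The part $\int|y|^\gamma|u|^2dy$ does not
depend on $x$, and a change of phase removes it. The rest is still unbounded, but
it carries only the weight $|x|^{\gamma/2}$ in each variable, which is exactly the weight
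that one factor of $u$ can absorb. Its contribution to the nonlinearity
is therefore Lipschitz in the $L^2$ norm on bounded subsets of
$\Sigma^{1,\gamma/2}$.

The ingredients have the following origins. The first part of the splitting is that of
\cite{MaEnergy,Ma}. The subtraction of the second part appears in \cite{MaLocal}
for the logarithmic kernel and in \cite{Ma,MM} for $\gamma=2$.
Inequality \eqref{eq:key0} is classical: it is the Cauchy--Schwarz inequality for
Schoenberg's positive definite kernel \cite{Sch}. Bounding solutions in a strong
norm and comparing them in a weak one is a standard device \cite{Kato}. It is applied in
\cite{CFL} to Hartree systems whose unbounded coupling is dominated by external
potentials, with more regular data. Our construction by truncation and
compactness follows the pattern of \cite[Chapter 3]{Caz}. For other proofs of
conservation laws without approximate solutions, see \cite{Oz,FM}.
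What we add is the observation that \eqref{eq:key0} closes the $L^2$ estimate in
the energy space, and the proof built on it.

Section \ref{sec:1} contains the proof of Theorem \ref{thm:main1}, and
Section \ref{sec:2} that of Theorem \ref{thm:main2}.

\section{Proof of Theorem \ref{thm:main1}}\label{sec:1}

In order to treat $|x|^\gamma$ and its truncations together, we study
\begin{equation}\label{eq:gH}\tag{gH}
 i\partial_tu+\frac12\Delta u=-\lambda(V*|u|^2)u,\qquad u(0)=u_0.
\end{equation}

\begin{assumption}\label{as:V}
The function $V:\R^d\to[0,\infty)$ is even, and
\begin{itemize}
\item[(V1)] $\sqrt{V(x+y)}\leqslant\sqrt{V(x)}+\sqrt{V(y)}$ for all $x,y$;
\item[(V2)] $m:=\sqrt{1+V}$ is Lipschitz with constant at most $1$;
\item[(V3)] either $V$ is bounded, or $V(x)\to\infty$ as $|x|\to\infty$.
\end{itemize}
\end{assumption}

If $V$ satisfies this assumption, so does $\min(V,n)$ for every $n>0$.
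Let $\Sigma_V$ be the Hilbert space of those $f\in H^1$ for which
\[
 \Sn{f}^2:=\Ln{\nabla f}^2+\Ln{mf}^2
\]
is finite. The space $C_0^\infty$ is dense in it, by cut-off and mollification.
The energy and weak solutions are defined as before, with $V$ and $\Sigma_V$ in
place of $|x|^\gamma$ and $\Sigma^{1,\gamma/2}$.

\begin{theorem}\label{thm:general}
Under Assumption \ref{as:V}, statements \textup{(1)--(3)} of Theorem
\ref{thm:main1} hold for \eqref{eq:gH} in $\Sigma_V$.
\end{theorem}

Set
\begin{equation}\label{eq:phase}
 v=e^{-i\theta}u,\qquad\theta(t)=\lambda\int_0^t\!\!\int V(y)|u(\sigma,y)|^2\,dyd\sigma.
\end{equation}
Since $|v|=|u|$, the function $\theta$ can be computed from $v$ as well. Hence
\eqref{eq:phase} is a bijection of $L^\infty(I;\Sigma_V)$ and a homeomorphism of
$C(I;\Sigma_V)$. It leaves $M$, $P$, and $E$ unchanged, and it turns \eqref{eq:gH} into
\begin{equation}\label{eq:mH}\tag{mH}
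 i\partial_tv+\frac12\Delta v+\Phi[v]v=0,\qquad v(0)=u_0,
\end{equation}
where
\[
 \Phi[f](x)=\lambda\int\bigl(V(x-y)-V(y)\bigr)|f(y)|^2dy.
\]
We work with \eqref{eq:mH} from now on.

\subsection{Two lemmas}

\begin{lemma}\label{lem:pot}
Let $f,g\in\Sigma_V$ and $N=\Sn f+\Sn g$. Then $\Phi[f]$ is locally Lipschitz, and
\begin{align}
 |\Phi[f]-\Phi[g]|&\leqslant|\lambda|\bigl(|M[f]-M[g]|\,m^2+2N\Ln{f-g}\,m\bigr),
 \label{eq:pot1}\\
 |\nabla\Phi[f]-\nabla\Phi[g]|&\leqslant4|\lambda|N\Ln{f-g}\,m,\label{eq:pot2}\\
 \Ln{f\nabla\Phi[f]}&\leqslant4|\lambda|M[f]\Ln{mf}.\label{eq:pot3}
\end{align}
\end{lemma}

\begin{proof}
As for \eqref{eq:key0}, evenness and (V1) give
\[
 |V(x-y)-V(x)-V(y)|\leqslant2\sqrt{V(x)V(y)}\leqslant2m(x)m(y).
\]
In particular $m(x-y)\leqslant m(x)+m(y)$. By (V2) we have $|\nabla V|\leqslant2m$, so
\[
 |\nabla V(x-y)|\leqslant2\bigl(m(x)+m(y)\bigr)\leqslant4m(x)m(y).
\]
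Thus $\Phi[f]$ is locally Lipschitz, with gradient $\lambda\nabla V*|f|^2$.
Estimates \eqref{eq:pot1} and \eqref{eq:pot2} follow from these two kernel bounds and
\[
 \int m\bigl||f|^2-|g|^2\bigr|\,dy\leqslant\int m(|f|+|g|)|f-g|\,dy\leqslant N\Ln{f-g}.
\]
Finally, $|\nabla\Phi[f]|\leqslant2|\lambda|(M[f]\,m+\Ln f\Ln{mf})$, which gives
\eqref{eq:pot3}.
\end{proof}

Call a real, locally Lipschitz function $\phi$ \emph{tame} if $|\phi|\leqslant Cm^2$
and $|\nabla\phi|\leqslant Cm$ for some $C$. The function $m^2$ is tame. By Lemma
\ref{lem:pot} with $g=0$, so is $\Phi[f]$, with $C=4|\lambda|\Sn f^2$.

Suppose that $v\in L^\infty(I;\Sigma_V)$ solves
\begin{equation}\label{eq:lin}
 i\partial_tv+\frac12\Delta v+\Phi v=0,
\end{equation}
where $\Phi(t,x)$ is measurable and is tame in $x$, uniformly in $t$. Then
$\partial_tv\in L^\infty(I;\Sigma_V')$. After a change on a null set of times,
$v$ is therefore Lipschitz in $\Sigma_V'$ and weakly continuous in $\Sigma_V$, and
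\begin{equation}\label{eq:holder}
 \Ln{v(t)-v(t')}^2\leqslant\Sn{v(t)-v(t')}\norm{v(t)-v(t')}_{\Sigma_V'}\leqslant C|t-t'|.
\end{equation}
Here $C$ depends only on the bounds for $v$ and $\Phi$.
We use the usual product rule: if $f,g\in L^2(I;\Sigma_V)\cap H^1(I;\Sigma_V')$,
then $(f,g)$ is absolutely continuous, with derivative
$\Jbr{\partial_tf,g}+\overline{\Jbr{\partial_tg,f}}$
(polarize \cite[Chapter III, Lemma 1.2]{Te}). The differential identities below are
meant in integrated form, between any two times in $I$.

\begin{lemma}\label{lem:lin}
Let $v$ and $\widetilde v$ be solutions of \eqref{eq:lin} as above, with potentials
$\Phi$ and $\widetilde\Phi$, and let $\phi(x)$ be tame. Then
\begin{gather}
 \frac d{dt}(v,\widetilde v)=i\bigl((\Phi-\widetilde\Phi)v,\widetilde v\bigr),\qquad
 \frac d{dt}\int\phi|v|^2dx=\int\nabla\phi\cdot J[v]\,dx,\label{eq:id1}\\
 \frac d{dt}P[v]=\int|v|^2\nabla\Phi\,dx,\qquad
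 \frac d{dt}\Ln{\nabla v}^2=2\int\nabla\Phi\cdot J[v]\,dx.\label{eq:id2}
\end{gather}
Moreover, $M[v]$ is constant and $v\in C(I;\Sigma_V)$.
\end{lemma}

\begin{proof}
If $\phi$ is tame and bounded, multiplication by $\phi$ is bounded on $\Sigma_V$
and on $\Sigma_V'$. The product rule and the equations give
\[
 \frac d{dt}(\phi v,\widetilde v)
 =\frac i2\int\nabla\phi\cdot\bigl(v\nabla\overline{\widetilde v}
 -\overline{\widetilde v}\nabla v\bigr)dx
 +i\int\phi(\Phi-\widetilde\Phi)v\overline{\widetilde v}\,dx.
\]
The choice $\phi=1$ gives the first identity in \eqref{eq:id1}, and hence
conservation of mass. The choice $\widetilde v=v$ gives the second for bounded
$\phi$. For general $\phi$, apply it to $\max(-n,\min(\phi,n))$ and use dominated
convergence.

Next, fix a coordinate vector ${\bf e}_k$ and $0<h\leqslant1$. Write
$f_h=f(\cdot+h{\bf e}_k)$ and $Df=(f_h-f)/h$. Since $m_h\leqslant2m$ and $m\leqslant 2m_h$,
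the translate $v_h$ is a solution of the same kind, with potential $\Phi_h$. Thus
$\frac d{dt}(v_h,v)=ih(v_h,vD\Phi)$. Because $\Ln{v_h}=\Ln v$ is constant,
$v_h=v+hDv$, and $D\Phi$ is real, we obtain
\[
 \frac d{dt}(Dv,v)=i(v_h,vD\Phi),\qquad
 \frac d{dt}\Ln{Dv}^2=-\frac2{h^2}\Re\frac d{dt}(v_h,v)=2\Im(Dv,vD\Phi).
\]
Now $|D\Phi|\leqslant Cm$. As $h\to0$, the functions $v_h$, $Dv$, and $vD\Phi$ converge
in $L^2$ to $v$, $\partial_kv$, and $v\partial_k\Phi$ at each time, with uniformly
bounded norms. Since $(\partial_kv,v)=iP_k[v]$, this proves \eqref{eq:id2}.

Taking $\phi=m^2$, we find
\begin{equation}\label{eq:norm}
 \frac d{dt}\Sn v^2=\int(\nabla V+2\nabla\Phi)\cdot J[v]\,dx.
\end{equation}
So the weakly continuous function $v$ has a continuous norm, and it is continuous in $\Sigma_V$.
\end{proof}

\subsection{Uniqueness and conservation laws for \eqref{eq:mH}}

\begin{proposition}\label{prop:unique}
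Let $v,\widetilde v$ be weak solutions of \eqref{eq:mH} on $I$, possibly with
different data, both bounded by $K$ in $\Sigma_V$. Put $z=v-\widetilde v$ and
$\mu=|M[v(0)]-M[\widetilde v(0)]|$. Then
\[
 \Ln{z(t)}^2\leqslant e^{8|\lambda|K^2|t|}\bigl(\Ln{z(0)}^2+\mu\bigr).
\]
In particular, a weak solution is determined by its data.
\end{proposition}

\begin{proof}
Both masses are constant, and $\Phi[v]-\Phi[\widetilde v]$ is real. By \eqref{eq:id1},
\[
 \frac d{dt}\Ln z^2=-2\Re\frac d{dt}(v,\widetilde v)
 =2\Im\int(\Phi[v]-\Phi[\widetilde v])z\overline{\widetilde v}\,dx.
\]
By \eqref{eq:pot1}, the modulus of the right hand side is at most
\[
 2|\lambda|\bigl(\mu\Ln{mz}+4K\Ln z^2\bigr)\Ln{m\widetilde v}
 \leqslant8|\lambda|K^2\bigl(\mu+\Ln z^2\bigr).
\]
Gronwall's lemma completes the proof.
\end{proof}

\begin{proposition}\label{prop:cons}
Every weak solution $v$ of \eqref{eq:mH} belongs to $C(I;\Sigma_V)$, conserves
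$M$, $P$, and $E$, and satisfies
\begin{equation}\label{eq:apriori}
 \Sn{v(t)}^2\leqslant e^{(1+4|\lambda|M[u_0])|t|}\Sn{u_0}^2.
\end{equation}
\end{proposition}

\begin{proof}
Continuity and conservation of mass are contained in Lemma \ref{lem:lin}.
By \eqref{eq:pot3}, the modulus of the right hand side of \eqref{eq:norm} is at most
$(2+8|\lambda|M[u_0])\Ln{mv}\Ln{\nabla v}$, and \eqref{eq:apriori} follows.
Since $\nabla V$ is odd, \eqref{eq:id2} gives
\[
 \frac d{dt}P[v]=\lambda\iint\nabla V(x-y)|v(x)|^2|v(y)|^2dxdy=0.
\]
For the energy, consider the symmetric function
\[
 F(t,t')=\lambda\iint V(x-y)|v(t,x)|^2|v(t',y)|^2dxdy.
\]
The second identity in \eqref{eq:id1}, with $\phi=\lambda V*|v(t')|^2$, gives
$\partial_tF=\int\nabla\Phi[v(t')]\cdot J[v(t)]\,dx$. This is continuous in $(t,t')$
by \eqref{eq:pot2}. By symmetry $F$ is $C^1$, and
\begin{equation}\label{eq:F}
 \frac d{dt}F(t,t)=2\int\nabla\Phi[v]\cdot J[v]\,dx=\frac d{dt}\Ln{\nabla v}^2.
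\end{equation}
Hence $2E[v(t)]=\Ln{\nabla v(t)}^2-F(t,t)$ is constant.
\end{proof}

\begin{remark}\label{rmk:energy}
For $V=|x|^\gamma$ and $u_0=e^{-(1-i)|x|^2}$ we have $J[u_0]=2x|u_0|^2$.
By symmetrization, \eqref{eq:F} equals $2\gamma F(0,0)$ at $t=0$. If $\lambda\neq0$
this is not zero, so $\lambda/2$ is the only coefficient for which \eqref{def:E}
is conserved.
\end{remark}

\subsection{Proof of Theorem \ref{thm:general}}

It remains to construct a weak solution of \eqref{eq:mH} on each $I$ and to
prove continuous dependence. Indeed, the two propositions then give a unique
solution in $C(\R;\Sigma_V)$ with the conservation laws, and \eqref{eq:phase}
transfers everything to \eqref{eq:gH}. The property $u\in C^1(\R;\Sigma_V')$ is
read off from the equation, since $f\mapsto(V*|f|^2)f$ is continuous from $\Sigma_V$
to $\Sigma_V'$ by \eqref{eq:pot1}.

\subsubsection*{Step 1: existence for bounded $V$}
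Here $\Sigma_V=H^1$. By Lemma \ref{lem:pot}, the map $\Phi:H^1\to W^{1,\infty}$ is Lipschitz on
bounded sets, and hence so is the map $f\mapsto\Phi[f]f$ from $H^1$ to itself.
The contraction principle solves
\[
 v(t)=e^{it\Delta/2}u_0+i\int_0^te^{i(t-\sigma)\Delta/2}\,\Phi[v(\sigma)]v(\sigma)\,d\sigma
\]
for a time which depends only on an upper bound for $\norm{u_0}_{H^1}$.
By \eqref{eq:apriori} the solution is global.

\subsubsection*{Step 2: existence for unbounded $V$}
Let $v_n$ be the solution with data $u_0$ for the kernel $V_n=\min(V,n)$, and let
$\Phi_n$ be the corresponding potential map. By \eqref{eq:apriori}, we have
$\norm{v_n(t)}_{\Sigma_{V_n}}\leqslant K$ on $I$, with $K$ independent of $n$.
In particular $v_n(t)$ is bounded in $H^1$, and
\[
 \int_{\{V>R\}}|v_n(t)|^2dx\leqslant K^2/R\qquad(n\geqslant R).
\]
By (V3) and Rellich's theorem, $\{v_n(t)\}_n$ is precompact in $L^2$ for each $t$.
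By \eqref{eq:holder}, the $v_n$ are equicontinuous in $L^2$. The Arzel\`a--Ascoli
theorem gives a subsequence which converges to some $v$ in $C(I;L^2)$, and
$\Sn{v(t)}\leqslant K$ by weak lower semicontinuity and Fatou's lemma.

Estimate \eqref{eq:pot1} for $V_n$ gives
$|\Phi_n[v_n]-\Phi_n[v]|\leqslant Cm^2\Ln{v_n-v}$ and $|\Phi_n[v]|\leqslant Cm^2$.
Also $\Phi_n[v]\to\Phi[v]$ pointwise, by dominated convergence. Therefore
$\Phi_n[v_n]v_n\to\Phi[v]v$ in $L^1_{\mathrm{loc}}(I\times\R^d)$, and $v$ is a weak
solution of \eqref{eq:mH}.

\subsubsection*{Step 3: continuous dependence}
Now let $v_n$ and $v$ be solutions for the same kernel $V$, with $v_n(0)\to v(0)$ in $\Sigma_V$.
By \eqref{eq:apriori} and Proposition \ref{prop:unique}, $z_n=v_n-v$ is bounded in
$C(I;\Sigma_V)$ and tends to zero in $C(I;L^2)$. Hence $z_n(t)\rightharpoonup0$ in
$\Sigma_V$ for each $t$. The real quadratic forms
\[
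 q_t(f)=\int\bigl(\nabla V+2\nabla\Phi[v(t)]\bigr)\cdot J[f]\,dx
\]
are bounded on $\Sigma_V$, uniformly in $t\in I$. By \eqref{eq:norm} and \eqref{eq:pot2},
\begin{equation}\label{eq:defect}
 \Sn{v_n(t)}^2-\Sn{v(t)}^2
 =\int_0^t\bigl(q_\sigma(v_n(\sigma))-q_\sigma(v(\sigma))\bigr)d\sigma+o(1),
\end{equation}
uniformly on $I$. Expand $v_n=v+z_n$. The cross terms tend to zero by weak
convergence, so at each fixed time the left hand side is $\Sn{z_n(t)}^2+o(1)$ and
the integrand is $q_\sigma(z_n(\sigma))+o(1)$. By Fatou's lemma, the bounded function
$\delta(t)=\limsup_n\Sn{z_n(t)}^2$ satisfies
$\delta(t)\leqslant C|\int_0^t\delta\,d\sigma|$. Thus $\delta\equiv0$.

By dominated convergence, \eqref{eq:defect} now tends to zero uniformly on $I$. If
$t_n\to t$ in $I$, then $v_n(t_n)\to v(t)$ weakly in $\Sigma_V$ and the norms converge,
so the convergence is strong. This proves $v_n\to v$ in $C(I;\Sigma_V)$. \qed

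\subsection{Proof of Theorem \ref{thm:main1}}

Let $V=|x|^\gamma$, so that $\Sigma_V=\Sigma^{1,\gamma/2}$. Condition (V1) holds
because $\gamma/2\leqslant1$, and (V3) is clear. Condition (V2) holds because
$|\nabla m|=\gamma|x|^{\gamma-1}/(2m)$ and $|x|^{2\gamma-2}\leqslant1+|x|^\gamma$.
Theorem \ref{thm:general} gives (1)--(3).

For (4), we may assume $u_0\neq0$. Put $\kappa=2(\gamma-1)/\gamma\in[0,1)$. Since
$|\nabla V(x-y)|\leqslant\gamma(|x|^{\gamma-1}+|y|^{\gamma-1})$, the proof of
\eqref{eq:pot3} and H\"older's inequality give
\[
 \Ln{v\nabla V}+\Ln{v\nabla\Phi[v]}\leqslant C\Ln{|x|^{\gamma-1}v}\leqslant C\Ln{mv}^\kappa,
\]
where $C$ depends on the mass. So \eqref{eq:norm} yields
$|\frac d{dt}\Sn v^2|\leqslant C\Sn v^{1+\kappa}$, whence
$\Sn{v(t)}\leqslant C\Jbr t^{1/(1-\kappa)}$. If $\lambda\leqslant0$, then
$\Ln{\nabla v}^2\leqslant2E[u_0]$, and \eqref{eq:id1} yields
$|\frac d{dt}\Ln{mv}^2|\leqslant C\Ln{mv}^\kappa$, whence
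$\Ln{mv(t)}\leqslant C\Jbr t^{1/(2-\kappa)}$. The two exponents equal
$\gamma/(2-\gamma)$ and $\gamma/2$, and these norms are the same for $u$ and $v$. \qed

\section{Proof of Theorem \ref{thm:main2}}\label{sec:2}

The computation is that of \cite[Section 2]{Ma}. We use two standard consequences of
Mehler's formula (see \cite{Ca}): the unitary group $\mathcal U_\omega(t)$ is strongly continuous on
$\Sigma^{1,1}$, and on this space
\[
 x\,\mathcal U_\omega(t)=\mathcal U_\omega(t)\bigl(c(t)x-is(t)\nabla\bigr).
\]
The function $f_0=\pi_{-\bf a}\tau_{-\bf b}u_0$ satisfies $\int x|f_0|^2dx=P[f_0]=0$ and
\[
 \Ln{xf_0}^2=\alpha_0,\qquad\int x\cdot J[f_0]\,dx=\alpha_1,\qquad
 \Ln{\nabla f_0}^2=\alpha_2.
\]
Hence $f(t)=\mathcal U_\omega(t)f_0$ satisfies $\int x|f|^2dx=0$ and
\[
 \lambda\Ln{xf}^2=\lambda(\alpha_0c^2+2\alpha_1cs+\alpha_2s^2)=\psi'.
\]
The last equality uses $s'=c$ and $(cs)'=2c^2-1=1+2\omega s^2$. It follows that
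$\lambda|x|^2*|f|^2=\frac\omega2|x|^2+\psi'$, so $e^{i\psi}f$ solves \eqref{eq:nH}
with data $f_0$. The Galilean transform
$e^{i|{\bf a}|^2t/2}\tau_{{\bf a}t+{\bf b}}\pi_{\bf a}$ maps it to a solution in
$C(\R;\Sigma^{1,1})$ with data $u_0$. By Theorem \ref{thm:main1}~(2), this solution is $u$. \qed

\end{document}
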